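\documentclass{amsart}
\usepackage{a4}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\numberwithin{equation}{section}

\def\gl#1{\operatorname{GL}(#1)}
\def\aut#1{\operatorname{Aut}(#1)}
\def\End{\operatorname{End}}
\def\inv{^{-1}}
\def\a{\alpha}
\def\b{\beta}
\def\vk{\varkappa}
\def\N{\mathbf N}
\def\Z{\mathbf Z}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{abstract}
Tolstykh proved that the general linear group of an
infinite-dimensional vector space over a division ring has finite
width relative to each of its generating sets. We give a short
self-contained proof, which consists of six elementary operations on a
$3\times 3$ matrix and one commutator identity. With two more
operations the proof applies to free modules of infinite rank over
an arbitrary ring.
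\end{abstract}

\title[A short proof of universally finite width]{A short proof that
infinite-dimensional general linear groups have universally finite
width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Suppose that a set $X$ generates a group $G.$ The {\it length} $|g|$
of $g\in G$ is the least number of factors from $X\cup X\inv$ needed
to write $g,$ and the {\it width} of $G$ relative to $X$ is the
supremum of these lengths. If the width is finite for every $X,$ then
$G$ is said to have {\it universally finite width}, or Bergman's
property.

Bergman \cite{Berg} established this property for the infinite
symmetric groups and conjectured it for several other automorphism
groups. The case of $\gl V,$ where $V$ is an infinite-dimensional
vector space over a division ring, was settled by Tolstykh \cite{To}.
He makes quantitative Macpherson's proof \cite{Mac} that two
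stabilizers generate $\gl V,$ deduces that $\gl V$ is a power of a
conjugacy class of involutions, and combines both facts with the
diagonal argument of Macpherson and Neumann \cite{MN}. In the sequel
\cite{To2} he replaces the conjugacy class by a commutator trick of
Whitehead and Eilenberg. Recently Schneider \cite[Theorem C]{Sch}
obtained a stronger property, the existence of a universal sequence of
words, for the unit groups of all purely infinite regular right
self-injective rings. He uses the structure theory of these rings,
matrix decompositions that refine those of Menal and Moncasi
\cite{MM}, and a computation of two-letter words in wreath products
modelled on Galvin's work \cite{Gal}.

The purpose of this note is to prove Tolstykh's theorem in about a
page, using only the basic facts on bases and dimension. As in the
earlier proofs, we write $\gl V$ as a finite product of stabilizers
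and then bound the length on a stabilizer. The saving lies in how the
two steps are done.

In Section 1 we take three stabilizers instead of two. Every
elementary $3\times3$ block matrix then lies in one of them, and
Macpherson's manipulation of bases reduces to one step of Gaussian
elimination, with a pivot supplied by the pigeonhole principle.
Elimination by means of an equation $xay=1$ is an idea of Menal and
Moncasi \cite{MM}; see also \cite[Section 2]{AGP}.

In Section 2 we merge the diagonal argument and the commutator trick
into a single identity. It is a variant of the shift construction of
Fisher and Galvin (see \cite[Construction 2.3]{LM}), which was applied
to Bergman's property in Cornulier's appendix to \cite{CF}. That
construction expresses a sequence of elements by longer and longer
words in finitely many letters. We fix instead infinitely many shifts,
all passing through one summand, {\it before} choosing the sequence.
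Their lengths can then be allowed for in advance, and a word of length
four suffices. Neither universal words nor conjugacy classes nor
groups induced on subspaces are needed.

\section{$\gl V$ as a power of a union of three subgroups}

Let $V$ be a vector space of infinite dimension $\vk$ over a division
ring. We write
$$
V=W\oplus W\oplus W,\qquad \dim W=\vk,
$$
and regard the elements of $\gl V$ as invertible $3\times 3$ matrices
over $\End(W),$ acting on columns. For $k=1,2,3$ let $H_k$ be the
subgroup of those matrices whose $k$th row and $k$th column are the
same as in the identity matrix. Thus $H_k$ is the general linear group
of the sum of two summands, extended by the identity on the $k$th one.

An {\it elementary operation} adds a left multiple of a row to another
row, or a right multiple of a column to another column. It involves
only two of the three indices, and so it amounts to multiplication by
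an element of some $H_k.$

\begin{Th}\label{Seven}
Every $g\in\gl V$ is a product of seven elements of
$H_1\cup H_2\cup H_3.$
\end{Th}

\begin{proof}
The rank $\vk$ of $g$ is at most the sum of the ranks of its nine
entries, so some entry $g_{ij}$ has rank $\vk.$ Let $y$ map $W$
isomorphically onto a complement of $\ker g_{ij}$ in $W.$ Then
$g_{ij}y$ is injective and has a left inverse $x\in\End(W)$:
\begin{equation}\label{Pivot}
x\,g_{ij}\,y=1.
\end{equation}

Choose an index $k\notin\{i,j\}.$ Add column $j,$ multiplied on the
right by $y(1-xg_{ik}),$ to column $k.$ The $(i,k)$ entry becomes
$$
b=g_{ik}+g_{ij}y(1-xg_{ik}),
$$
and $xb=1$ by \eqref{Pivot}. Let $c$ be the new $(k,k)$ entry. Add row
$i,$ multiplied on the left by $(1-c)x,$ to row $k.$ The $(k,k)$ entry
becomes
$$
c+(1-c)xb=1.
$$
Using this entry, we clear the rest of column $k$ by two row
operations and the rest of row $k$ by two column operations. Six
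elementary operations have now taken $g$ into $H_k.$
\end{proof}

\section{$\gl V$ has finite width relative to every generating set}

\begin{Th}[Tolstykh]\label{Main}
If $V$ is an infinite-dimensional vector space over a division ring,
then $\gl V$ has universally finite width.
\end{Th}

\begin{proof}
Fix a generating set of $\gl V,$ and let $|g|$ be the corresponding
length. By Theorem \ref{Seven} it is enough to prove the following.

\begin{Lem}\label{Bounded}
The length is bounded on each $H_k.$
\end{Lem}

Write $V=A\oplus B,$ where $B$ is the $k$th summand and $A$ is the sum
of the other two, so that $H_k=\gl A.$ As $\dim A=\dim B=\vk$ is
infinite, $B$ is a direct sum of countably many copies of $A.$ We
identify each of them with $A$ once and for all, label them $A_{n,m}$
with $n\in\N$ and $m\in\Z\setminus\{0\},$ and put $A_{n,0}=A$ for
every $n.$ The summands of $V$ are thereby arranged in lines
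$$
\ldots,\ A_{n,-2},\ A_{n,-1},\ A,\ A_{n,1},\ A_{n,2},\ \ldots
\qquad(n\in\N),
$$
any two of which have only $A$ in common. Let $s_n\in\gl V$ shift the
$n$th line, taking each $A_{n,m}$ identically onto $A_{n,m+1},$ and
fix the summands off this line pointwise.

If the length is unbounded on $H_k,$ we can choose $h_n\in H_k$ with
$$
|h_n|>2|s_n|+n\qquad(n\in\N).
$$
Let $d\in\gl V$ act as $h_n$ on $A_{n,m}$ for all $n\in\N$ and $m>0,$
and as the identity on the remaining summands. Off the $n$th line $d$
and $s_n\inv d s_n$ agree. Along it they act as follows:
$$
\begin{array}{c|ccccccc}
 &\cdots&A_{n,-2}&A_{n,-1}&A&A_{n,1}&A_{n,2}&\cdots\\ \hline
d             &\cdots&1&1&1  &h_n&h_n&\cdots\\
s_n\inv d s_n &\cdots&1&1&h_n&h_n&h_n&\cdots
\end{array}
$$
They differ only on $A,$ and therefore
\begin{equation}\label{Comm}
h_n=s_n\inv d\,s_n\,d\inv .
\end{equation}
Hence $|h_n|\le 2|s_n|+2|d|,$ which contradicts the choice of $h_n$ as
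soon as $n\ge 2|d|.$ This proves the lemma and the theorem.
\end{proof}

The two remarks below record by-products of the argument. The proof of
Theorem \ref{Main} does not depend on them.

\begin{Rem}
Tolstykh's auxiliary result \cite[Theorem 1.1]{To} says that
$\gl V=C^{28},$ where $C$ is the conjugacy class of the involutions
that permute some basis of $V$ without fixed points. It can be
recovered as follows. For $\varepsilon=0,1$ let $r_\varepsilon$ take
each $A_{1,m}$ identically onto $A_{1,\varepsilon-m}$ and fix the
other summands pointwise. Choose an involution permuting a basis of
$A$ without fixed points, and let $t$ act as this involution on every
summand. Then $s_1=(r_1t)(tr_0)\in C^2.$ The identity \eqref{Comm}
holds for any sequence $(h_n)$ in $H_k,$ so $H_k\subseteq C^4,$ and
Theorem \ref{Seven} gives $\gl V=C^{28}.$
\end{Rem}

\begin{Rem}
Division of scalars was needed only to obtain \eqref{Pivot}. In
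\cite{To2} Theorem \ref{Main} is extended, by means of an argument of
Swan, to free modules over those rings for which every complement of a
free direct summand of rank one in a free module is free. Two further
column operations make this hypothesis unnecessary.
\end{Rem}

\begin{Th}
If $V$ is a free left module of infinite rank $\vk$ over any nonzero
ring with identity, then $\aut V$ has universally finite width.
\end{Th}

\begin{proof}
Write $V=W\oplus W\oplus W,$ where $W$ is free on
$(w_\a:\a<\vk),$ and define $H_k$ as before. The proof of Lemma
\ref{Bounded} is unchanged, and so is the part of the proof of Theorem
\ref{Seven} that follows \eqref{Pivot}. It therefore suffices to take
a given $g\in\aut V,$ by two elementary operations, to a matrix with
an entry $a$ such that $xay=1$ for some $x,y\in\End(W).$

Let $p:V\to W$ be the first projection and let $f=pg,$ a surjection.
For a basis element $b$ of $W$ let $b^*$ be its coordinate function.
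By recursion on $\a<\vk$ we choose $v_\a\in V$ and basis elements
$b_\a,c_\a$ of $W$ such that
\begin{equation}\label{Tri}
b_\a^*(fv_\a)=c_\a^*(pv_\a)=1,\qquad
b_\a^*(fv_\b)=c_\a^*(pv_\b)=0\quad(\b<\a).
\end{equation}
At stage $\a,$ fewer than $\vk$ basis elements occur in the vectors
$fv_\b,$ $pv_\b$ with $\b<\a.$ Take $b_\a$ occurring in none of these
vectors, then $u\in V$ with $fu=b_\a,$ and then $c_\a$ occurring
neither in these vectors nor in $pu.$ With $e=(c_\a,0,0),$ the vector
$v_\a=e+(1-b_\a^*(fe))u$ satisfies \eqref{Tri}.

Define $v:W\to V$ by $vw_\a=v_\a.$ The $b_\a$ are distinct by
\eqref{Tri}, so there is $q\in\End(W)$ sending each $b_\a$ to $w_\a$
and all other basis elements to $0.$ Again by \eqref{Tri}, $qfv$ sends
each $w_\b$ to $w_\b$ plus a combination of earlier basis elements.
Such a map is injective, by inspection of leading terms, and
surjective, by induction on $\b.$ Hence $fv$ has a left inverse $x.$
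In the same way $pv$ has a left inverse $z.$

Let $y=pv,$ $y_2,$ $y_3$ be the components of $v.$ Add to the first
column of $g$ the second multiplied on the right by $y_2z$ and the
third multiplied on the right by $y_3z.$ Since $zy=1,$ the new $(1,1)$
entry $a$ satisfies
$$
ay=g_{11}y+g_{12}y_2+g_{13}y_3=fv,
$$
and so $xay=1.$
\end{proof}

\end{document}
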